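\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\intercal}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Frank--Zhuk detectability criterion\\
for nonlinear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
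The main theorem of Frank and Zhuk asserts that the error equation of a
nonlinear filter is locally exponentially stable exactly when its linear part
has negative Lyapunov exponents. Their detectability criterion follows from it.
We give a short, self-contained proof of both results. After triangularization,
one diagonal rescaling makes the off-diagonal and the nonlinear terms integrable
in time, and it remains to differentiate a Euclidean norm. One hypothesis of the
printed theorem has to be corrected: forward regularity is needed for the
linearized error dynamics, which is where the original proof uses it. A planar
example shows that regularity of the linearized model alone is not enough.
\end{abstract}

\section{Introduction}
Let an unknown state $z$ evolve in a compact set $\mathcal D\subset\R^d$ and be
observed without noise:
\begin{equation}\label{model}
\dot z=f(t,z),\qquad y(t)=H(t)z(t),\qquad H(t)\in\R^{m\times d},\quad t\ge0.
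\end{equation}
An estimate $x$ of the state is produced by a filter with gain $L$,
\begin{equation}\label{filter}
\dot x=f(t,x)+L(t,x)\bigl(y(t)-H(t)x\bigr),\qquad x(0)=x_0 .
\end{equation}
Put $A(t)=\mathrm Df(t,x(t))$ and evaluate $L$ along $x(t)$. The error
$\xi=z-x$ is then a solution of
\begin{equation}\label{error}
\dot\xi=(A-LH)\xi+N(t,\xi),\qquad
N(t,\xi)=f(t,x(t)+\xi)-f(t,x(t))-A(t)\xi .
\end{equation}
\textbf{The question is:} \emph{when do all small solutions of \eqref{error}
satisfy}
\begin{equation}\label{decay}
\|\xi(t)\|\le Ce^{-at}\|\xi(0)\|,\qquad t\ge0,
\end{equation}
\emph{with common constants $C,a>0$?}

The answer of Frank and Zhuk \cite[Theorem~4.2]{FZ} is that, under a regularity
assumption, this happens if and only if the Lyapunov exponents (LEs) of $A-LH$
are negative. For a gain built from a QR-decomposition they turn this into a
detectability condition on $(A,H)$ \cite[Corollary~4.4]{FZ}.

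In this paper we prove both results from elementary facts about differential
equations. The main step is to bring $A-LH$ to upper triangular form and to
divide the $j$th coordinate by a weight of size $e^{-a_jt+o(t)}$, where
\begin{equation}\label{rates}
a<a_1<\dots<a_d<2a .
\end{equation}
The $o(t)$ term absorbs the oscillations of the diagonal. The first inequality
in \eqref{rates} gives the decay rate, the middle ones make the off-diagonal
terms integrable, and the last one does the same for the quadratic remainder.

The statement requires a correction. Assumption~4.1 of \cite{FZ} asks that $A$ be
forward regular. The proof there, however, applies Lyapunov's stability theorem
to $A-LH$ and computes the LEs of $A-LH$ as limits of diagonal averages. Both
steps presuppose that $A-LH$ is forward regular. With regularity of $A$ alone,
the theorem and its corollary are false (Section~\ref{sec:example}). We
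therefore prove them under the hypothesis that the original argument uses. We
need it only for sufficiency, and we obtain every decay rate allowed by the top
LE short of the endpoint.

\paragraph{Motivation and related work}
That negative LEs imply \eqref{decay} for a regular system is Lyapunov's theorem
on stability by the first approximation \cite{Ly}. Frank and Zhuk quote it from
\cite[Theorems~1.4.1 and~1.4.3]{BP}, and they argue the converse by induction on
the rows of the triangular system. The usual proofs of Lyapunov's theorem are of
two kinds. One derives a nonuniform bound for the transition matrix
$X(t)X(s)^{-1}$ and then solves an integral equation \cite{BP,BV}. The other, in
the tradition of Chetaev and Massera \cite{Ch,Ma,De}, changes variables by means
of a normal fundamental matrix so that the nonlinear term acquires a decaying
factor. See \cite{LK} for a survey. When regularity is defined by diagonal
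averages, as in \cite{FZ}, both kinds have three stages: constructing a
fundamental matrix whose columns grow at the rates given by those averages,
estimating its inverse, and treating the nonlinearity. Lemma~\ref{l:key} replaces
all three stages by one computation with explicit scalar weights. It uses no
normal basis, adjoint equation, transition matrix or fixed point.

Several ingredients are borrowed. The triangular form is Perron's. The idea of
making the nonlinear term integrable by a substitution comes from the second
kind of proof above. Weights of the form $\exp\int B_{jj}$ are classical, and so
is the constant scaling $\diag(1,\gamma,\dots,\gamma^{d-1})$ that makes
off-diagonal entries small; see \cite{Ad} for the linear theory. Dai, Huang and
Xiao \cite{DHX} combine such a scaling with time-dependent substitutions and sums
of squares to study perturbed switching systems. Our simplification is to stagger
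the exponential \emph{rates} as in \eqref{rates}, so that one substitution
handles the linear and nonlinear terms together. For the converse we use the
standard device of linearizing in the initial value. The gain \eqref{gain} and
the identity \eqref{block} are due to Frank and Zhuk.

Among later papers, \cite{TZ} extends the filter to linear systems with unknown
inputs and follows the argument of \cite{FZ} for the unperturbed error. A related
nonlinear observer is shown to converge in \cite{TS} under a different, uniform,
condition formulated through the dichotomy spectrum.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the Euclidean norm and its operator norm. The
\emph{mean} of a function $b$ is
$\mean b=\lim_{t\to\infty}\frac1t\int_0^tb(s)\,ds$, when this limit exists.
Coefficients are measurable, solutions are locally absolutely continuous, and
differential relations hold almost everywhere. This allows for jumps in the gain.

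Section~\ref{sec:lyap} recalls the triangular form and states the key lemma.
Sections~\ref{sec:lin} and~\ref{sec:nonlin} treat linear and nonlinear systems.
The counterexample is in Section~\ref{sec:example}, Section~\ref{sec:end}
concludes, and the proofs are collected in Appendix~\ref{sec:proofs}.

\section{Lyapunov stability in triangular form}\label{sec:lyap}
Let $F(t)\in\R^{d\times d}$ be bounded, and let $\dot X=FX$, $X(0)=I$. The LEs
of $F$ are the numbers
\[
\limsup_{t\to\infty}\frac1t\log\|X(t)w\|,\qquad w\in\R^d\setminus\{0\}.
\]
We denote the largest by $\chi(F)$. By the triangle inequality it is attained at
a coordinate vector.

\subsection{Frames and forward regularity}
A \emph{frame} for $F$ is a locally absolutely continuous orthogonal matrix
$U(t)$ such that
\begin{equation}\label{frame}
B=U\T FU-U\T\dot U
\end{equation}
is upper triangular. The substitution $u=U\T\xi$ preserves norms and satisfies
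\begin{equation}\label{subst}
\dot u-Bu=U\T(\dot\xi-F\xi).
\end{equation}

Every orthogonal $U_0$ is the initial value of a frame. Indeed, let $XU_0=UR$ be
the Gram--Schmidt factorization. Differentiating it gives $B=\dot RR^{-1}$, which
is upper triangular.

For any frame, the skew-symmetric matrix $U\T\dot U$ agrees with $U\T FU$ below
the diagonal. Hence $B$ is bounded. Moreover, $R=U\T XU(0)$ solves $\dot R=BR$,
$R(0)=I$, so it is upper triangular and
\[
\exp\int_0^tB_{jj}\,ds=R_{jj}(t)\le\|X(t)U(0)e_j\|.
\]
Taking logarithms, we get
\begin{equation}\label{diag}
\limsup_{t\to\infty}\frac1t\int_0^tB_{jj}\,ds\le\chi(F),\qquad j=1,\dots,d.
\end{equation}

\begin{definition}[{\cite[Definition~2.1]{FZ}}]\label{d:reg}
$F$ is \emph{forward regular} if it has a frame in which all the means
$\mean{B_{jj}}$ exist.
\end{definition}

\subsection{A diagonal rescaling}
The following form of Lyapunov's theorem is the core of the paper.

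\begin{lemma}\label{l:key}
Let $a,K>0$, and let $B(t)$ be upper triangular with entries bounded by $K$ in
absolute value. Suppose that there are bounded functions $b_j$ with
\begin{equation}\label{major}
B_{jj}\le b_j,\qquad \mean{b_j}<-a,\qquad j=1,\dots,d.
\end{equation}
Then there is $C\ge1$ with the following property. If $u:[0,T)\to\R^d$,
$T\le\infty$, satisfies $\|u(0)\|<1/C$ and
\[
\|\dot u-Bu\|\le K\|u\|^2\quad\text{whenever }\|u\|\le1,
\]
then $\|u(t)\|\le Ce^{-at}\|u(0)\|$ on $[0,T)$.
\end{lemma}

\section{Detectability in the linear case}\label{sec:lin}
Let $A$ and $H$ be bounded and $1\le k\le d$. The filter of \cite{FZ} propagates
a matrix $Q(t)\in\R^{d\times k}$, initially with orthonormal columns, by
\begin{equation}\label{thin}
\dot Q=(I-QQ\T)AQ+QS,\qquad S=-S\T,\qquad S_{ij}=(Q\T AQ)_{ij}\quad(i>j).
\end{equation}
By \eqref{frame}, the first $k$ columns of any frame for $A$ solve \eqref{thin}.
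The right-hand side is polynomial in $Q$, so solutions are unique, and $Q$
extends to a frame $U=[\,Q\ \ Q_\perp]$ for $A$. Let $B$ be its triangular matrix.
As in \cite{FZ}, we suppose in this section that $A$ is forward regular in this
frame. We write
\[
\lambda_j=\mean{B_{jj}},\qquad J=\{j:\lambda_j\ge0\},
\]
so that $J$ indexes the non-stable directions.

Apply the Gram--Schmidt process to obtain $H\T HQ=\tQ\tR$. A column of $\tQ$ is
set to zero when the corresponding column of $H\T HQ$ lies in the span of its
predecessors. Then $\|\tQ\|\le1$, and $\tR=\tQ\T H\T HQ$ is upper triangular with
nonnegative diagonal. We put $\tR_{jj}=0$ for $j>k$. The gain is the bounded
matrix
\begin{equation}\label{gain}
L=p\,Q\tQ\T H\T,\qquad p>0 .
\end{equation}

\begin{definition}[{\cite[Definition~3.5]{FZ}}]\label{d:detect}
The pair $(A,H)$ is \emph{detectable} if
\[
\limsup_{t\to\infty}\frac1t\int_0^t\tR_{jj}\,ds>0\qquad\text{for every }j\in J.
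\]
\end{definition}

With our convention this includes the requirement $J\subset\{1,\dots,k\}$, which
in \cite{FZ} is met by the choice of $k$.

\begin{proposition}\label{p:gain}
Let $L$ be given by \eqref{gain}. Then $U$ is also a frame for $A-LH$, and its
triangular matrix $G$ has diagonal $G_{jj}=B_{jj}-p\tR_{jj}$. Furthermore:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\chi(A-LH)<0$, then
$\liminf_{t\to\infty}\frac1t\int_0^t\tR_{jj}\,ds>\lambda_j/p$ for all $j\in J$.
In particular, $(A,H)$ is detectable.
\item If $\mean{\tR_{jj}}$ exists and exceeds $\lambda_j/p$ for all $j\in J$, then
$G$ satisfies \eqref{major} for some $a>0$, and $\chi(A-LH)<0$.
\end{enumerate}
\end{proposition}

\section{Convergence of the filter for nonlinear ODEs}\label{sec:nonlin}
Let $f$ and its first two derivatives in the state variable be continuous. Fix a
solution $x$ of \eqref{filter} on $[0,\infty)$. As in \cite{FZ}, the coefficients
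of \eqref{error} are evaluated along this trajectory and are held fixed when
$\xi(0)$ varies.\footnote{The error equation displayed in
\cite[Theorem~4.2]{FZ} has $LH\T H$ in place of $LH$. This is a misprint; the
proof there uses $LH$.}

\begin{assumption}\label{a:main}\leavevmode
\begin{enumerate}[label=\textup{A\arabic*}]
\item\label{a1} $x$, $A$ and $LH$ are bounded on $[0,\infty)$.
\item\label{a2} The Hessians $\mathrm D^2f_i(t,\cdot)$ are bounded on each compact
subset of $\R^d$, uniformly in $t$.
\end{enumerate}
\end{assumption}

The bounds on $x$ and $LH$ are tacit in \cite{FZ}, where the remainder is
estimated on one compact set and LEs are defined for bounded coefficients.

\begin{theorem}\label{t:main}
Under Assumption~\ref{a:main}, consider the following statements.
\begin{enumerate}[label=\textup{S\arabic*}]
\item\label{s1} There are $\varepsilon,a,C>0$ such that every solution of
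\eqref{error} with $\|\xi(0)\|<\varepsilon$ exists on $[0,\infty)$ and satisfies
\eqref{decay}.
\item\label{s2} All LEs of $A-LH$ are negative.
\end{enumerate}
Then \ref{s1} implies \ref{s2}, with $\chi(A-LH)\le-a$. If $A-LH$ is forward
regular, then \ref{s2} implies \ref{s1}, with any rate $0<a<-\chi(A-LH)$, so the
two statements are equivalent.
\end{theorem}

\begin{corollary}\label{c:main}
Let $x$ and $Q$ solve \eqref{filter} and \eqref{thin} with the gain \eqref{gain}.
Suppose that Assumption~\ref{a:main} holds, that $H$ is bounded, and that $A$ is
forward regular as in Section~\ref{sec:lin}. Then \ref{s1} implies that $(A,H)$
is detectable. If the means $\mean{\tR_{jj}}$, $j\in J$, exist, then \ref{s1}
holds if and only if $(A,H)$ is detectable and
\begin{equation}\label{threshold}
p>\lambda_j/\mean{\tR_{jj}}\qquad\text{for all }j\in J.
\end{equation}
\end{corollary}

These means, and a lower bound on $p$ of the form \eqref{threshold}, are also used
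in the proof of \cite[Proposition~3.7]{FZ}, from which the original corollary is
deduced.

\begin{remark}
Sufficiency holds under less. It is enough that, for $j\in J$, the function
$\tR_{jj}$ dominate a bounded function $c_j$ with $\mean{c_j}>\lambda_j/p$: take
$b_j=B_{jj}-pc_j$ in the proof of Proposition~\ref{p:gain}(b). In particular, if
$\tR_{jj}\ge c>\lambda_j/p$ for $j\in J$ and all large $t$, then regularity of $A$
alone yields \ref{s1}.
\end{remark}

\begin{remark}
The constants in \ref{s1} depend on the trajectory $x$. One may prefer to fix $z$
and vary $x_0$. Suppose that $H$, $\mathrm Df(t,z(t))$ and $L(t,z(t))$ are bounded,
that \ref{a2} holds, and that $L(t,\cdot)$ is Lipschitz on compact sets uniformly
in $t$. Then
\[
\dot\xi=\bigl(\mathrm Df(t,z)-L(t,z)H\bigr)\xi+O(\|\xi\|^2)
\]
uniformly in $t$ for $\|\xi\|\le1$. Our proof uses only such a bound on the
remainder. Theorem~\ref{t:main} therefore holds in this setting too, with the
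linear part evaluated along $z$.
\end{remark}

\section{A counterexample with intermittent observations}\label{sec:example}
We show that regularity of $A$ cannot replace regularity of $A-LH$, even for the
gain \eqref{gain} and a constant matrix $A$. The mechanism is that of Perron's
example \cite{Pe}; here the irregularity enters through the observations.

Let $f$ be a smooth vector field on $\R^2$, supported in the disc $\mathcal D$ of
radius $2$, such that
\[
f(z)=(4z_1+z_2^2,\,-z_2)\T\qquad\text{for }\|z\|\le1 .
\]
We observe the first coordinate, with interruptions:
\[
H(t)=(h(t),\,0),\qquad h(t)=\min\{1,\operatorname{dist}(t,E)\},\qquad
E=\bigcup_{n\ge0}[4^n,\,2\cdot4^n].
\]
Take $z(0)=x_0=0$, $k=1$ and $Q(0)=e_1$. Then $z\equiv x\equiv0$, and
$A=\diag(4,-1)$ is forward regular. Also $Q\equiv e_1$, $\tR_{11}=h^2$ and
$L=ph\,e_1$. Both Assumption~\ref{a:main} and \cite[Assumption~4.1]{FZ} hold. In
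the unit disc the error equation is
\begin{equation}\label{ex}
\dot\xi_1=(4-ph^2)\xi_1+\xi_2^2,\qquad\dot\xi_2=-\xi_2 .
\end{equation}

\textbf{The pair is detectable and \ref{s2} holds.}
The set $E\cap[0,t]$ has measure at most $2t/3$ and has $O(\log t)$ components.
Hence $\liminf_{t\to\infty}\frac1t\int_0^th^2\,ds\ge\frac13$. So $(A,H)$ is
detectable, and $A-LH=\diag(4-ph^2,-1)$ has negative LEs for every $p>12$.

\textbf{\ref{s1} fails for every $p$.}
If \ref{s1} held, the solution with $\xi(0)=(0,\delta)\T$ would stay in the unit
disc for small $\delta>0$. Then \eqref{ex} gives $\xi_2=\delta e^{-t}$ and
$\xi_1\ge0$. For $T=4^n$ we have $h=0$ on $[T,2T]$, so
\[
\xi_1(2T)\ge\delta^2\int_T^{2T}e^{4(2T-s)-2s}\,ds
=\frac{\delta^2}{6}\bigl(e^{2T}-e^{-4T}\bigr).
\]
The right-hand side is unbounded in $n$, a contradiction.

The failure does not come from freezing $x$. For $z\equiv0$ and
$x_0=(0,\delta)\T$, the filter itself obeys \eqref{ex} while it is in the unit
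disc, because $\mathrm Df$ is upper triangular there and $Q$ remains $e_1$. It
therefore leaves the disc, however small $\delta>0$ is.

\section{Concluding remarks}\label{sec:end}
The theorem of Frank and Zhuk reduces to one differential inequality in rescaled
triangular coordinates. Their gain preserves the triangular form and subtracts
$p\tR_{jj}$ from its diagonal, so the same inequality gives the detectability
criterion and the exact threshold for $p$. The example shows that some control on
the timing of the observations is indispensable: seeing an unstable direction for
a positive fraction of the time need not make the filter converge.

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Choose $a<a_1<\dots<a_d<2a$ so close to $a$ that $\mean{b_j}+a_j\le0$ for all $j$.
Define
\[
r_j(t)=\exp\int_0^t\bigl(b_j-\mean{b_j}-a_j\bigr)\,ds=e^{-a_jt+o(t)},
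\qquad v_j=\frac{u_j}{r_j}.
\]
Then $v(0)=u(0)$ and $\dot r_j/r_j\ge b_j\ge B_{jj}$. Since $a_j>a$, there is
$M\ge1$ with $r_j\le Me^{-at}$ for all $j$ and $t$, and so
\begin{equation}\label{uv}
\|u\|\le Me^{-at}\|v\|.
\end{equation}
With $g=\dot u-Bu$ we have
\begin{equation}\label{v}
\dot v_j=\Bigl(B_{jj}-\frac{\dot r_j}{r_j}\Bigr)v_j
+\sum_{i>j}B_{ji}\frac{r_i}{r_j}\,v_i+\frac{g_j}{r_j}.
\end{equation}
As long as $\|v\|\le1/M$, inequality \eqref{uv} gives $\|u\|\le e^{-at}\le1$, hence
$\|g\|\le K\|u\|^2\le KMe^{-2at}\|v\|$. Multiply \eqref{v} by $v_j$, drop the
nonpositive first term and sum over $j$:
\[
\frac12\frac{d}{dt}\|v\|^2\le\varphi\,\|v\|^2,\qquad
\varphi=K\sum_{j<i}\frac{r_i}{r_j}+KM\sum_j\frac{e^{-2at}}{r_j}.
\]
Each term of $\varphi$ is $e^{-ct+o(t)}$ with $c=a_i-a_j>0$ or $c=2a-a_j>0$. Thus
$\Phi=\int_0^\infty\varphi\,dt$ is finite, and $\|v(t)\|\le e^{\Phi}\|u(0)\|$ up to
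the first time at which $\|v\|$ reaches $1/M$. Put $C=Me^{\Phi}$. If
$\|u(0)\|<1/C$, this bound is strictly less than $1/M$, so there is no such time.
The claim now follows from \eqref{uv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gain}]
Replacing $A$ by $A-LH$ in \eqref{frame} replaces $B$ by $G=B-U\T LHU$. By
\eqref{gain},
\begin{equation}\label{block}
U\T LHU=p\begin{bmatrix}I\\0\end{bmatrix}\tQ\T H\T H\,[\,Q\ \ Q_\perp]
=p\begin{bmatrix}\tR&\tQ\T H\T HQ_\perp\\0&0\end{bmatrix}.
\end{equation}
So $G$ is upper triangular with the stated diagonal.

(a) Applied to $A-LH$, inequality \eqref{diag} reads
\[
\lambda_j-p\liminf_{t\to\infty}\frac1t\int_0^t\tR_{jj}\,ds\le\chi(A-LH)<0 .
\]

(b) Take $b_j=G_{jj}$ for $j\in J$ and $b_j=B_{jj}\ge G_{jj}$ for $j\notin J$. All
the means $\mean{b_j}$ are negative, so $G$ satisfies \eqref{major} for some $a>0$.
Lemma~\ref{l:key}, applied to the solutions of $\dot u=Gu$, gives
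$\chi(A-LH)\le-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $F=A-LH$ and $\dot X=FX$, $X(0)=I$. By \ref{a1}, \ref{a2} and Taylor's formula,
there is $K$ such that
\begin{equation}\label{quad}
\|N(t,\xi)\|\le K\|\xi\|^2\qquad\text{for }t\ge0,\ \|\xi\|\le1 .
\end{equation}

\ref{s1} $\Rightarrow$ \ref{s2}. Fix $t$ and a unit vector $w$. Let $\xi$ solve
\eqref{error} with $\xi(0)=\delta w$, where $0<\delta<\min\{\varepsilon,1/C\}$. By
variation of constants,
\[
\delta X(t)w=\xi(t)-\int_0^tX(t)X(s)^{-1}N(s,\xi(s))\,ds .
\]
Since $\|\xi(s)\|\le C\delta\le1$, the integral is $O(\delta^2)$ by \eqref{quad}.
Dividing by $\delta$ and letting $\delta\to0$ gives $\|X(t)w\|\le Ce^{-at}$. Hence
$\chi(F)\le-a$.

\ref{s2} $\Rightarrow$ \ref{s1}. Let $0<a<-\chi(F)$. Take a frame $U$ for $F$ as in
Definition~\ref{d:reg}, and call its triangular matrix $G$. By \eqref{diag},
$\mean{G_{jj}}\le\chi(F)<-a$, so $G$ satisfies \eqref{major} with $b_j=G_{jj}$.

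Enlarge $K$ so that it bounds the entries of $G$. Let $\xi$ be a maximal solution
of \eqref{error}, and put $u=U\T\xi$. By \eqref{subst} and \eqref{quad},
$\|\dot u-Gu\|\le K\|u\|^2$ whenever $\|u\|\le1$. Since $\|u\|=\|\xi\|$,
Lemma~\ref{l:key} gives \eqref{decay} on the interval of existence, provided that
$\|\xi(0)\|<\varepsilon=1/C$. Such a solution is bounded, so it exists for all
$t\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
If \ref{s1} holds, then $\chi(A-LH)<0$ by Theorem~\ref{t:main}.
Proposition~\ref{p:gain}(a) gives detectability, and it gives \eqref{threshold}
when the means exist. Conversely, suppose that the means exist, that $(A,H)$ is
detectable and that \eqref{threshold} holds. By Proposition~\ref{p:gain}(b), $U$ is
a frame for $A-LH$ whose triangular matrix $G$ satisfies \eqref{major}. The last
paragraph of the preceding proof then gives \ref{s1}.
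\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} L.~Ya. Adrianova, \emph{Introduction to Linear Systems of
Differential Equations}, Transl. Math. Monogr. 146, Amer. Math. Soc., 1995.

\bibitem{BP} L.~Barreira and Ya.~B. Pesin, \emph{Lyapunov Exponents and Smooth
Ergodic Theory}, Univ. Lecture Ser. 23, Amer. Math. Soc., 2002.

\bibitem{BV} L.~Barreira and C.~Valls, \emph{Stability of Nonautonomous
Differential Equations}, Lecture Notes in Math. 1926, Springer, 2008.

\bibitem{Ch} N.~G. Chetaev, \emph{The Stability of Motion}, Pergamon Press, 1961.

\bibitem{DHX} X.~Dai, Y.~Huang and M.~Xiao, \emph{Stability of time-varying
nonlinear switching systems under perturbations}, arXiv:1109.1102, 2011.

\bibitem{De} B.~P. Demidovich, \emph{Lectures on the Mathematical Theory of
Stability} (in Russian), Nauka, 1967.

\bibitem{FZ} J.~Frank and S.~Zhuk, \emph{A detectability criterion and data
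assimilation for non-linear differential equations}, arXiv:1711.05039, 2017;
journal version in Nonlinearity, 2018. Our numbering and comments refer to the
arXiv text.

\bibitem{LK} G.~A. Leonov and N.~V. Kuznetsov, \emph{Time-varying linearization
and the Perron effects}, Internat. J. Bifur. Chaos 17 (2007), 1079--1107.

\bibitem{Ly} A.~M. Lyapunov, \emph{The general problem of the stability of
motion} (1892); English translation in Internat. J. Control 55 (1992).

\bibitem{Ma} J.~L. Massera, \emph{Contributions to stability theory}, Ann. of
Math. (2) 64 (1956), 182--206.

\bibitem{Pe} O.~Perron, \emph{Die Stabilit\"atsfrage bei
Differentialgleichungen}, Math. Z. 32 (1930), 703--728.

\bibitem{TS} M.~Tranninger, R.~Seeber, M.~Steinberger, M.~Horn and
C.~P\"otzsche, \emph{Detectability conditions and state estimation for linear
time-varying and nonlinear systems}, arXiv:2106.13461, 2021.

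\bibitem{TZ} M.~Tranninger, S.~Zhuk, M.~Steinberger, L.~Fridman and M.~Horn,
\emph{Non-uniform stability, detectability, and, sliding mode observer design for
time varying systems with unknown inputs}, arXiv:1809.06460, 2018.

\end{thebibliography}
\end{document}
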